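\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\PP}{\mathsf P}
\newcommand{\e}[2]{\mbox{$[#1\,|\,#2]$}}

\begin{document}

\title{A Shorter Construction of Generalized Balanced Tournament Packings
and Optimal Equitable Symbol Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chee, Kiah, Ling and Wang determined the size of optimal equitable symbol weight
codes for seven families of parameters. We give a shorter proof and settle the two
cases that they left open. For length $2q-3$, one explicit recursion replaces their
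frames and forty starters. For length $(3q-1)/2$, a linear construction reduces the
sporadic designs to a short table. One isolated value, that for length $7$ over five
symbols, is still taken from their computer search; nothing else depends on it.
\end{abstract}

\section{Introduction}

Narrowband noise on a power line can block a frequency for the whole duration of a
codeword. When symbols are sent as frequencies, a codeword should therefore use all
symbols about equally often. Chee, Kiah, Purkayastha and Wang \cite{CKPW} made this
precise, and were led to \emph{equitable symbol weight codes} (ESWCs).

Chee, Kiah, Ling and Wang \cite{CKLW} obtained seven infinite families of optimal
ESWCs. Five come from earlier results on the generalized balanced tournament designs
(GBTDs) of Lamken and Vanstone \cite{LV}. The work lies in the other two, of lengths
$(3q-1)/2$ and $2q-3$, which correspond to generalized balanced tournament packings
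(GBTPs) of index one. Length $2q-3$ alone takes a recursion through frames, forty
starters and ten further arrays, most of them in an addendum \cite{Add}, and leaves
$q=12,13$ open. We know of no other proof.

Our main change is to let the hole grow. In \cite{CKLW} the packings are built around
a hole of $9$ or $11$ points, and each starter has to be found separately. If the hole
takes about a third of the points, all but a bounded part of the starter is given by a
one-line formula. This yields a recursion $u\mapsto 3u+3,\,3u+5,\,3u+7$ that needs no
auxiliary designs. Most of the base cases, $q=12,13$ among them, then follow by
interchanging a few cells, an idea of Haselgrove and Leech \cite{HL}.

For length $(3q-1)/2$ we keep the recursions of \cite{CKLW}, with fewer side conditions.
Their prime power construction becomes a special case of a linear construction that
also covers most of the sporadic orders.

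In one respect we fall short of an independent proof. The value $A^{ESW}_5(7,6)=14$,
found by exhaustive search in \cite[Proposition 3.1]{CKLW}, is quoted and not reproved.
No other result of \cite{CKLW} is assumed, and the three small objects that we borrow
from \cite{CKLW,Add} are printed. The other results used without proof are
Theorems~\ref{known} and~\ref{td}, on which \cite{CKLW} also relies.
All tables can be checked by hand.

Section 2 states the theorem, and Section 3 reduces it to two existence problems.
Section 4 describes the strategy. Sections 5 and 6 contain the recursive and direct
constructions, which are combined in Section 7.

\section{Preliminaries}

\subsection{Notation}

We write $\ZZ_m$ for the integers modulo $m$ and $\FF_m$ for the field of order $m$.
The \emph{differences} of a subset of an abelian group are the elements $x-y$, for
distinct $x,y$ in the subset, counted with multiplicity.

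\subsection{Equitable Symbol Weight Codes}

An ESWC$(n,d)_q$ is a $q$-ary code of length $n$ and minimum distance at least $d$ in
which each codeword contains each symbol $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$
times. Its largest possible size is $A^{ESW}_q(n,d)$, which we shorten to $A_q(n,d)$.
If it has $M=aq+b$ words, with $0\le b<q$, counting agreements between words gives the
generalized Plotkin bound
\begin{equation}\label{plotkin}
n\left(q\binom a2+ab\right)\le (n-d)\binom M2 .
\end{equation}

\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item[(i)] $A_2(3,2)=3$, and $A_q(2q-1,2q-2)=2q$ for $q\ge3$.
\item[(ii)] $A_2(5,3)=4$, and $A_q(3q-1,3q-3)=3q$ for $q\ge3$.
\item[(iii)] $A_q(4q-1,4q-4)$ is $4q-1$ for $q=2,3$, and $4q$ for $q\ge4$.
\item[(iv)] $A_q(5q-1,5q-5)=5q$ if $q\ge62$ or
$q\in\{5\text{--}18,30,42,46,48\text{--}50,54\text{--}57\}$.
\item[(v)] $A_q(q^2-1,q^2-q)=q^2$ for odd prime powers $q$.
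\item[(vi)] $A_q\bigl(\frac{3q-1}2,\frac{3q-3}2\bigr)$ is $4q-6$ for $q=3,5$, and $3q$
for odd $q\ge7$.
\item[(vii)] $A_q(2q-3,2q-4)$ is $6q-12$ for $q=3,4$, is $14$ for $q=5,6$, and is
$2q+1$ for all $q\ge7$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{CKLW}, with $q=12,13$ added in (vii).
The quoted value $A_5(7,6)$ is the case $q=5$ of both (vi) and (vii).

\section{Constructions of Equitable Symbol Weight Codes}

\subsection{Codes and Generalized Balanced Tournament Packings}

\begin{definition}
A \emph{GBTP of index $\lambda$} on a set $X$ of points is an $m\times n$ array of
subsets of $X$, called \emph{blocks}, such that each point occurs once in each column,
each point occurs $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ times in each row, and any
two points share at most $\lambda$ cells.
\end{definition}

We need no restriction on block sizes. Record, for each point, its row in each column.
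This identifies such arrays with ESWC$(n,n-\lambda)_m$ of size $|X|$ \cite{SZ,YYW,CKLW}.

\subsection{Optimal Codes from Designs and Packings}

A GBTD$_\lambda(k,m)$ is a GBTP of index $\lambda$ with $km$ points, $m$ rows and
$n=\lambda(km-1)/(k-1)$ columns. It gives equality in \eqref{plotkin}, so its blocks
have size $k$ and any two points share exactly $\lambda$ cells. One more point would add
$nk$ to the left of \eqref{plotkin} and only $\lambda km$ to the right. Hence, for
$m\ge2$, we have $A_m(n,n-\lambda)\le km$, with equality exactly when the GBTD exists.

\begin{theorem}[\cite{SVV,L90,L92,YYW,CKW,DWY}]\label{known}
Let $m\ge2$. For $k=2,3$, a GBTD$_{k-1}(k,m)$ exists if and only if $m\ge3$.
A GBTD$_3(4,m)$ exists if and only if $m\ge4$. A GBTD$_4(5,q)$ exists for the $q$ in
Theorem~\ref{main}(iv), and a GBTD$_{q-1}(q,q)$ exists for odd prime powers $q$.
\end{theorem}

This gives (i)--(v), apart from small values. For the rest, write
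\begin{itemize}
\item $\D(m)$ for a GBTD$_1(3,m)$;
\item $\PP(q)$ for a GBTP of index one with $2q+1$ points, $q$ rows and $2q-3$ columns.
\end{itemize}
In both, the row condition is that each point occurs \emph{once or twice}.
For $2q+2$ words of length $2q-3$ and distance $2q-4$, the bound \eqref{plotkin} reads
$(2q-3)(q+4)\le(q+1)(2q+1)$, which fails for $q\ge7$. So it suffices to construct
$\D(m)$ for odd $m\ge7$ and $\PP(q)$ for $q\ge7$, and to treat the small values.

\subsection{Small Codes}

\begin{proposition}\label{small}
$A_2(3,2)=3$, $A_2(7,4)=7$, $A_3(11,8)=11$, $A_2(5,3)=4$, $A_3(3,2)=6$, $A_3(4,3)=6$,
$A_4(5,4)=12$ and $A_6(9,8)=14$. Moreover, a $\PP(q)$ exists for $4\le q\le7$.
\end{proposition}

\begin{proof}
The first three upper bounds follow from Theorem~\ref{known}. The cyclic shifts of
$011$, $0010111$ and $00102211212$ attain them. By \eqref{plotkin}, five binary words of
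length $5$ and distance $3$ would be pairwise at distance exactly $3$, which parity
forbids; four are $01001$, $01110$, $10010$, $10101$. For $A_3(3,2)$ the only admissible
words are the six permutations, and they form a code.

Let $q\in\{3,4\}$. The words $\bigl((ax+b)_{x\in\FF_q},\,a\bigr)$ with $a\ne0$ give
$A_q(q+1,q)\ge q^2-q$. Suppose there are $M=q^2-q+1$ words. Any two coordinates then
miss $q-1$ ordered pairs of symbols, so at least one word has equal entries in them.
Join the two coordinates if exactly one word does. In that case only diagonal pairs are
missed, so one symbol $s$ occurs $q$ times in both coordinates and every other symbol
occurs $q-1$ times. Each word has exactly one pair of equal entries, so at most
$M-\binom{q+1}2<q$ pairs of coordinates are not joined. The graph is thus connected, and
the same $s$ occurs $q$ times in every coordinate. Hence $(s,s)$ occurs in every two
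coordinates, and $\binom{q+1}2<M$ words use up all occurrences of $s$. Some word lacks
$s$, a contradiction.

The bound $A_6(9,8)\le14$ is \eqref{plotkin}. Consider the map that rotates each segment
of a word one place to the right and applies $(0\,1\,2)(3\,4\,5)$ to the symbols.
The orbits of
\begin{gather*}
134|025|321,\quad 101|432|542,\quad 412|040|513,\\
445|351|302,\quad 120|201|453,\quad 453|534|120
\end{gather*}
form a code of size $14$. With $(0\,1\,2\,3\,4)$ instead, the orbits of
\[
16625|03321|4,\quad 23530|41062|4,\quad 31043|62255|4
\]
give a $\PP(7)$. Subcodes of the codes above give $\PP(4)$ and $\PP(6)$.
The following $\PP(5)$ is from \cite{Add}:
\begin{gather*}
0342211,\ 4233001,\ 0013432,\ 4411320,\ 1140302,\ 0134124,\\
2321404,\ 3020141,\ 1422033,\ 2103240,\ 3204413.\qedhere
\end{gather*}
\end{proof}

\section{Proof Strategy for Theorem \ref{main}(vi) and (vii)}

A $\PP(q)$ is obtained by placing a cyclic array around a $\PP(u)$ with $u$ near $q/3$.
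A $\D(m)$ is obtained from smaller ones by tripling or by filling a frame.
Only the latter needs further notions, which are adapted from \cite{CKLW}.

A block is \emph{special} if its points occur in no other block of its row, and a
$\D(m)$ is \emph{special} if it has such a block. A $\D(m)$ is \emph{colorable} if its
blocks can be given three colors so that intersecting blocks in a row differ in color.

\begin{definition}
A \emph{frame} is an array whose cells are empty or contain triples. Its points, rows
and columns are divided into \emph{groups}, a group of \emph{weight} $g$ having $6g$
points, $2g$ rows and $3g$ columns, so that:
\begin{enumerate}
\item[(i)] two points of different groups share exactly one cell, and two points of the
same group share none;
\item[(ii)] the rows and columns of a group meet in empty cells and contain no point of
that group;
\item[(iii)] each point outside a group occurs once in each column, and once or twice in
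each row, of that group.
\end{enumerate}
Its \emph{type} is the list of weights, written exponentially.
\end{definition}

A transversal design TD$(k,n)$ has $k$ groups of $n$ points, and blocks of size $k$ that
cover each pair from different groups exactly once and no other pair.

\begin{theorem}[see \cite{ACD}]\label{td}
A TD$(5,n)$ exists for $n\notin\{2,3,6,10\}$. A TD$(k,n)$ exists if $n$ is a product of
prime powers that are each at least $k-1$.
\end{theorem}

Using two groups of a TD$(5,n)$ as row and column indices gives a DRTD$(3,n)$. This is a
TD$(3,n)$ arranged in an $n\times n$ array, with each point once in each row and column.

\section{Recursive Constructions}

\subsection{A Recursive Construction for Packings}

\begin{definition}\label{pstarter}
Let $u\ge2$, and let $n$ be odd unless $u=2$. An \emph{$(n,u)$-starter} consists of
\begin{itemize}
\item a partition of $\ZZ_{2n}$ into pairs $H_1,\dots,H_u$ and sets $A_r$ $(r\in\ZZ_n)$,
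exactly $2u+1$ of which are singletons;
\item $u-2$ pairs $V\subset\ZZ_{2n}$ of odd difference, and a residue $z\in\ZZ_n$,
\end{itemize}
subject to two conditions:
\begin{enumerate}
\item[(a)] the differences of all these sets are distinct, and none is $n$;
\item[(b)] modulo $n$, the sets $A_r-r$, the pairs $V$ and $z$ together contain each
residue once or twice.
\end{enumerate}
\end{definition}

\begin{proposition}\label{develop}
If an $(n,u)$-starter and a $\PP(u)$ exist, with $u\ge4$, then so does a $\PP(n+u)$.
\end{proposition}

\begin{proof}
Attach to each singleton $A_r$ its own new \emph{infinite} point, fixed by translation.
Index the rows by $\ZZ_n\cup\{h_1,\dots,h_u\}$. For $j\in\ZZ_{2n}$, column $j$ has
$A_r+j$ in row $r+j$ and $H_i+j$ in row $h_i$.

Add $2u-3$ more columns, each a partition of $\ZZ_{2n}$. Every $V$ gives two of them,
with $V+j$ in row $j$: one for even $j$ and one for odd $j$. The last column has
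$\{z+j,z+j+n\}$ in row $j$.

By (a), no pair is repeated. A point $x\in\ZZ_{2n}$ occurs twice in each row $h_i$, and
it occurs in row $r\in\ZZ_n$ as often as $x-r$ occurs in (b). An infinite point occurs
twice in each row of $\ZZ_n$ and nowhere else. The rows $h_i$ meet the added columns in
an empty $u\times(2u-3)$ \emph{hole}. Fill it with a $\PP(u)$ on the infinite points.
\end{proof}

\begin{proposition}\label{key}
Let $u\ge4$. If a $\PP(u)$ exists, then so do a $\PP(3u+3)$, a $\PP(3u+5)$ and a
$\PP(3u+7)$.
\end{proposition}

\begin{proof}
Let $k\in\{3,4,5\}$ and $n=2u+2k-3$. We give an $(n,u)$-starter. Identify $\ZZ_{2n}$ with
$\ZZ_n\times\ZZ_2$, and write $x$ for $(x,0)$ and $x'$ for $(x,1)$. For each of the $u-2$
integers $t$ with $k<t<n/2$, take
\[
A_t=\{2t\},\qquad A_{-t}=\{-2t\},\qquad H=\{t',-t'\},\qquad V=\{t,-t'\}.
\]
In the partition, these use the points $\pm2t$ and $\pm t'$. Their differences are
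$\pm2t$ and $(\pm2t)'$. In (b) they supply each of $t$ and $-t$ twice.

Table~\ref{cores} does the same for the remaining range. It uses the points $2t$ and
$t'$ for $|t|\le k$, and the differences $\pm2t$ and $(\pm2t)'$ for $1\le t\le k$. In (b)
it supplies each $t$ with $|t|\le k$ once or twice. These facts hold over the integers,
and so for every $n$. The table has five singletons, making $2u+1$ in all.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The bounded part of the starter. In each case $A_0=\{-3',-1',3'\}$.}
\label{cores}
\smallskip
$\begin{array}{c|l|l|l|c}
k& A_{-k};\ \dots;\ A_{-1} & A_1;\ \dots;\ A_k & H_1;\ H_2 & z\\\hline
3& \{-4,-2'\};\ -2;\ 0 & 4;\ 2;\ 1' & \{6,2'\};\ \{-6,0'\} & 2\\
4& -2;\ -4';\ \{-6,-2'\};\ \{-4,2'\} & 1';\ \{6,4'\};\ 4;\ 2 & \{8,0'\};\ \{-8,0\} & 1\\
5& -5';\ \{-8,-2'\};\ \{-2,-4'\};\ \{-6,2'\};\ 1' & \{-4,4\};\ 6;\ \{8,4'\};\ 2;\ 5'
 & \{10,0'\};\ \{-10,0\} & 5
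\end{array}$
\end{table}

\subsection{Recursive Constructions for Designs}

The next two constructions are those of \cite{CKLW}, which adapt methods of
Lamken \cite{L92,L94} and Wilson \cite{W}. In the first, a recoloring makes the
``property $\Pi$'' of \cite{CKLW} unnecessary.

\begin{proposition}[Tripling]\label{triple}
A colorable $\D(m)$ with $m\ge7$ gives a special colorable $\D(3m)$.
\end{proposition}

\begin{proof}
Let $X$ be the point set, use the colors $\ZZ_3$, and fix a row $r_0$. We may assume that
no color class of $r_0$ covers $X$. Indeed, if one does, the other blocks of $r_0$ are
disjoint; give them one color and split that class between the other two.

If a block $B$ in cell $(r,c)$ has color $\gamma$, put $B\times\{i\}$ in cell
$((r,\gamma+i),c)$ for each $i\in\ZZ_3$. Each column of the new array partitions
$X\times\ZZ_3$, and each row consists of disjoint blocks. Append a DRTD$(3,3m)$ with
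groups $X\times\{i\}$. The result is a $\D(3m)$ for which two colors suffice. In the first
part, row $(r_0,0)$ misses a point of each group. Label the DRTD so that three such points
form a block of that row. This block is special.
\end{proof}

\begin{proposition}[Frames]\label{frames}
\leavevmode
\begin{enumerate}
\item[(i)] A frame with weights $g_1,\dots,g_s$ and special designs $\D(2g_i+1)$ give a
special $\D(2\sum g_i+1)$.
\item[(ii)] Delete some points from a transversal design. If a frame of type $1^k$ exists
for every remaining block size $k$, then there is a frame whose weights are the remaining
group sizes.
\item[(iii)] A frame of type $1^k$ gives a frame of type $4^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Add three points, one row and one column. Place a $\D(2g_i+1)$ on these together with
the $i$th group, so that the new points form its special block in the new corner cell.

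(ii) Give each point six points, two rows and three columns, and superimpose one frame for
each block. The blocks through a point partition the points outside its group, which
gives all three conditions.

(iii) Replace each point, row and column by four copies, and each triple by a
DRTD$(3,4)$.
\end{proof}

\section{Direct Constructions}

\subsection{Direct Constructions for Packings}

For $u=2,3$ there is no $\PP(u)$ to fill the hole, but a few interchanges make up for this.

\begin{lemma}\label{pbase}
A $\PP(q)$ exists for $8\le q\le14$ and for $q=16$.
\end{lemma}

\begin{proof}
Develop the $(n,u)$-starter in Table~\ref{switch}, where $n=q-u$, as in
Proposition~\ref{develop}. An entry $j/r$ after $H_i$ means that the cells of column $j$
in rows $h_i$ and $r$ are interchanged. In the last column, also interchange rows $0,5$
when $q=8$, and rows $2,6$ when $q=10$. None of this affects the columns or the pairs.

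Each finite point still occurs once or twice in each row. Only the rows named need
checking, and the table lists the three residues that occur just once in (b). For example,
let $q=12$. Under $0/0$ and $4/0$, row $0$ gives up the points $4,5$ and receives
$\{0,5\},\{4,9\}$. The net effect is to move $0$ and $9$ from $h_1$, where they occurred
twice, to row $0$, where they occurred once.

Each entry $j/r$ moves a different infinite point into a row $h_i$, and leaves one
occurrence of it in row $r$. If $u=2$, three points move to $h_1$ and two to $h_2$. Fill
the hole by putting the three in row $h_2$ and the two in row $h_1$. If $u=3$, two points
move to each $h_i$. Fill the hole according to the code
\[
223,\ 332;\qquad 133,\ 313;\qquad 122,\ 212;\qquad 231,
\]
assigning the two words without the symbol $i$ to the points moved to $h_i$. Each infinite
point now also occurs once or twice in every row.
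\end{proof}

\begin{table}[ht]
\centering\small
\caption{Starters and interchanges. The first line of each entry is $A_0;\dots;A_{n-1}$,
and the second gives $H_1,\dots,H_u$.}\label{switch}
\smallskip
$\begin{array}{cc|l|c|c|c}
q&u& &V&z&\text{once}\\\hline
8&2& 3;\ 5;\ 10;\ 9;\ 11;\ \{0,1,4\} & &4&0,3,5\\
 & & \{6,8\}\ 0/0,\,9/0,\,10/0\qquad \{2,7\}\ 0/1,\,3/1&&&\\\hline
9&2& 1;\ 12;\ \{9,11\};\ 4;\ \{2,3,7\};\ 8;\ 5 & &4&0,2,5\\
 & & \{10,13\}\ 0/3,\,5/3,\,12/6\qquad \{0,6\}\ 0/0,\,1/0&&&\\\hline
10&2& \{0,1,4\};\ \{6,15\};\ 13;\ 12;\ 3;\ \{2,7\};\ 5;\ 10 & &0&2,4,6\\
 & & \{8,14\}\ 0/4,\,11/5,\,4/2\qquad \{9,11\}\ 4/3,\,3/6&&&\\\hline
11&2& 8;\ \{0,1,5\};\ 4;\ \{13,15\};\ \{2,10\};\ 16;\ 7;\ \{3,14\};\ 12 & &5&0,3,6\\
 & & \{11,17\}\ 5/4,\,6/2,\,1/3\qquad \{6,9\}\ 0/6,\,1/1&&&\\\hline
12&3& 4;\ 9;\ 3;\ 17;\ \{13,15\};\ 1;\ \{7,8,14\};\ 11;\ 6 &\{3,6\}&7&0,3,6\\
 & & \{0,5\}\ 0/0,\,4/0\qquad \{2,10\}\ 0/2,\,1/2\qquad \{12,16\}\ 0/3,\,5/3&&&\\\hline
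13&2& 1;\{5,12\};7;\{17,18,20\};\{6,14\};21;\{4,13\};\{15,19\};3;\{11,16\};9 & &9&0,3,8\\
 & & \{2,8\}\ 0/2,\,5/2,\,3/8\qquad \{0,10\}\ 0/0,\,1/0&&&\\\hline
14&3& 1;\ \{16,17,20\};\ 7;\ \{12,21\};\ \{4,6\};\ 14;\ \{5,13\};\ 19;\ 3;\ 15;\ 9
 &\{3,8\}&4&0,2,3\\
 & & \{0,10\}\ 0/0,\,1/0\qquad \{2,8\}\ 0/2,\,5/2\qquad \{11,18\}\ 0/9,\,4/9&&&\\\hline
16&3& 1;20;\{4,23\};\{5,25\};14;\{9,18\};22;10;15;\{8,16\};\{19,21\};\{2,3,6\};11
 &\{1,6\}&10&0,5,11\\
 & & \{0,12\}\ 0/0,\,1/0\qquad \{13,24\}\ 0/8,\,2/8\qquad \{7,17\}\ 0/7,\,3/7&&&
\end{array}$
\end{table}

\subsection{Direct Constructions for Designs}

Let $R$ be $\ZZ_m$ or $\FF_m$. The points are $x_i=(x,i)\in R\times\ZZ_3$, in three
\emph{layers}, and $(a,b,c)$ denotes the \emph{transversal} triple $\{a_0,b_1,c_2\}$.
As in \cite{CKLW}, a \emph{starter} consists of triples $A_r$ $(r\in R)$ that partition the
points, and some transversal triples $B$, such that:
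\begin{itemize}
\item every nonzero difference within a layer, and every difference between two layers,
occurs exactly once;
\item the triples $A_r-r$ and $B$ cover each point once or twice.
\end{itemize}
Put $A_r+j$ in cell $(r+j,j)$, and give each $B$ a column with $B+j$ in row $j$. This is a
$\D(m)$. Its row $0$ consists of the $A_r-r$ and the $B$, and the other rows are
translates of row $0$.

Most of a starter can be taken linear. Choose $\rho,\delta\in R$ so that any two of
$0,1,\rho,\rho^2,\delta$ differ by a unit. For $i=0,1,2$ put $x^{(i)}=(\rho^ix)_i$, and let
$T_x=\{x^{(0)},x^{(1)},x^{(2)}\}$. The triples $T_x$ $(x\in R)$ partition the points and
contain each difference between two layers once. The triples $T_x-\delta x$ also partition
the points.

Now take a list of entries $\e{a,b,c}{y_0,y_1,y_2}$ or $\e{a,b;c}{y_0,y_1,y_2}$, in which
the left halves partition a set $U\subseteq R$ and so do the right halves. Define
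\[
A_{\delta x}=T_x\quad(x\notin U),\qquad
A_{\delta y_i}=\begin{cases}
\{a^{(i)},b^{(i)},c^{(i)}\}&\text{for an entry } a,b,c,\\
\{a^{(i)},b^{(i)},c^{(i+1)}\}&\text{for an entry } a,b;c,
\end{cases}
\]
with superscripts modulo $3$. As the triples $B$, take $T_x-\delta x$ for
$x\in U\setminus F$, where $F\subseteq U$, and possibly some \emph{extra} transversal
triples. Call the triples $A_{\delta y}-\delta y$ $(y\in U)$ and the extra triples
\emph{new}.

\begin{proposition}\label{linear}
These triples form a starter if the following hold.
\begin{enumerate}
\item[(i)] The differences of the sets $\{a,b,c\}$, with $c$ omitted after a semicolon,
cover $R\setminus\{0\}$ once.
\item[(ii)] Between layers, the new triples have the same differences as the $T_x$ with
$x\in F$.
\item[(iii)] The new triples cover the points of $T_x-\delta x$ $(x\in F)$ once or twice,
and all other points at most once.
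\end{enumerate}
\end{proposition}

\begin{proof}
The $A_{\delta y}$ with $y\in U$ cover the same points as the $T_y$ with $y\in U$, so the
$A_r$ form a partition. Row $0$ consists of the new triples and the $T_x-\delta x$ with
$x\notin F$. Thus (i) and (ii) give the differences, and (iii) gives the row condition.
\end{proof}

\begin{corollary}[cf.\ \cite{CKLW}]\label{pp}
A special colorable $\D(m)$ exists for every prime power $m=6s+1$.
\end{corollary}

\begin{proof}
Let $g$ be primitive in $\FF_m$, and put $\rho=g^{2s}$ and $F=\varnothing$. Use the entries
$\e{x,\rho x,\rho^2x}{x,\rho x,\rho^2x}$ with $x=g^t$, $0\le t<s$. Their differences are
the cosets $(\rho-1)x\langle g^s\rangle$, so (i) holds, and (ii) is vacuous. The new
triples in layer $i$ are $\rho^ix\{1-\delta,\rho-\delta,\rho^2-\delta\}$. They are disjoint
if $\delta\notin\{0,1,\rho,\rho^2\}$ and $\rho^j-\delta\ne g^t(\rho^k-\delta)$ for
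$j\ne k$ and $0<t<s$. This excludes at most $4+6(s-1)<m$ values of $\delta$. Then two
colors suffice, and $T_0$ is special.
\end{proof}

\begin{lemma}\label{dbase}
A special $\D(m)$ exists for $m\in\{9,11,15,17,23,29,35,47,53,55\}$. It can be taken
colorable for $m\in\{9,11,15,23\}$.
\end{lemma}

\begin{proof}
For $m\ge17$, apply Proposition~\ref{linear} to Table~\ref{lin}. The block
$T_{x^*}-\delta x^*$ meets no new triple, so it is special. To illustrate (iii), the new
triples for $m=17$ cover
\[
0,0,1,2,2,4,5,6,7,7,9,13,15,15,16,16
\]
in layer $0$, while $(1-\delta)F=\{0,2,4,7,9,13,15,16\}$. For $m=23$ the intersection graph
of the new triples is a forest. Color it with two colors, and give the $T_x-\delta x$ the
third.

Starters for the other orders follow. For $m=9,15$, obtain $A_{r+m/3}$ from $A_r$ by adding
$1$ to the layer of each point. A star marks the special block.
\begin{itemize}\raggedright
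\item[$m=9$:] $A_0=0_01_03_0$, $A_1=4_05_18_2$, $A_5=2_07_06_1$;\\
$B$: $(8,8,1)$, $(7,5,5)$, $(2,4,2)$, $(5,2,8)^*$.
\item[$m=11$:] $A_0,\dots,A_{10}$ are $0_01_04_0$, $3_08_05_1$, $5_07_010_1$,
$10_03_12_2$, $5_210_26_0$, $2_09_13_2$, $7_29_29_0$, $0_21_24_2$, $2_17_18_2$,
$(0_11_14_1)^*$, $6_18_16_2$;\\
$B$: $(5,0,2)$, $(6,5,8)$, $(0,1,5)$, $(9,7,4)$, $(10,10,6)$.
\item[$m=15$:] $A_0=0_01_03_0$, $A_1=7_014_013_1$, $A_2=2_06_011_0$, $A_3=4_09_110_2$,
$A_{14}=5_08_112_2$;\\
$B$: $(7,7,9)$, $(4,2,2)$, $(12,14,12)$, $(10,2,13)$, $(8,5,12)$, $(7,3,0)$,
$(5,0,10)^*$.
\end{itemize}
In each case at most three blocks of row $0$ meet more than two others. Color these first,
and the rest greedily.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Data for Proposition~\ref{linear}. Extra triples are in parentheses.}\label{lin}
\smallskip
\begin{tabular}{cccc|p{12.2cm}}
$m$&$\rho$&$\delta$&$x^*$& \\\hline
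17&3&$-1$&6&\raggedright
\e{15,2;0}{0,14,15} \e{13,12;4}{4,16,5} \e{1,6,16}{1,12,2} \e{5,8,14}{8,6,13}\newline
$F=\{0,1,2,8,12,13,15,16\}$; $(1,5,10)$ $(4,0,12)$ $(7,14,7)$ $(6,15,2)$
\tabularnewline\hline
23&8&$-1$&7&\raggedright
\e{22,1;0}{21,8,6} \e{3,13;8}{15,1,9} \e{4,10,15}{16,0,4} \e{9,12,16}{20,12,10}
\e{6,20,21}{3,22,13}\newline
$F=\{0,3,4,10,12,13,16,20\}$; $(21,19,12)$ $(1,3,10)$ $(4,4,3)$ $(17,14,14)$
\tabularnewline\hline
29&6&$-1$&25&\raggedright
\e{28,1;0}{16,19,8} \e{2,10;6}{12,24,6} \e{4,11,23}{0,9,23} \e{3,8,19}{28,2,13}
\e{12,13,16}{15,4,3} \e{9,15,24}{10,11,1}\newline
$F=\{1,6,11,23\}$
\tabularnewline\hline
35&2&3&4&\raggedright
\e{30,5;0}{10,5,20} \e{28,23;8}{3,23,28} \e{2,3,9}{16,30,4} \e{4,12,21}{12,9,0}
\e{6,10,22}{8,6,22} \e{14,16,29}{29,31,2} \e{17,20,31}{17,21,14}\newline
$F=\{5,23,28,30\}$
\tabularnewline\hline
47&14&$-1$&5&\raggedright
\e{46,1;0}{12,17,11} \e{8,28;18}{1,18,22} \e{10,14,26}{10,0,13} \e{19,29,34}{3,26,15}
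\e{16,17,30}{29,8,9} \e{3,11,20}{32,46,19} \e{9,12,33}{30,33,28} \e{7,13,32}{34,20,14}
\e{4,15,22}{16,7,4}\newline
$F=\{10,16,18,19,20,26,28,29\}$; $(2,14,34)$ $(3,38,18)$ $(5,30,28)$ $(1,21,42)$
\tabularnewline\hline
53&16&$-1$&8&\raggedright
\e{52,1;0}{29,3,30} \e{7,15;11}{24,7,25} \e{4,5,18}{6,5,11} \e{27,39,46}{8,39,14}
\e{14,32,36}{1,15,36} \e{17,28,38}{10,38,35} \e{3,6,30}{2,0,32} \e{9,24,29}{27,28,18}
\e{2,8,25}{17,46,19} \e{10,19,35}{4,52,9}\newline
$F=\{4,7,15,18,36,38,39,46\}$; $(4,17,21)$ $(2,42,38)$ $(6,11,17)$ $(13,20,47)$
\tabularnewline\hline
55&2&3&32&\raggedright
\e{0,19,27}{0,28,21} \e{2,22,28}{18,32,46} \e{4,25,29}{1,35,5} \e{8,30,32}{19,4,17}
\e{1,11,18}{16,30,25} \e{5,16,21}{2,27,33} \e{33,45,46}{3,45,22} \e{3,17,26}{20,26,8}
\e{20,35,38}{38,11,29}\newline
$F=\varnothing$
\tabularnewline
\end{tabular}
\end{table}

\subsection{Direct Constructions for Frames}

\begin{lemma}\label{fbase}
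Frames of types $1^5$, $1^6$, $1^7$ and $1^8$ exist.
\end{lemma}

\begin{proof}
For type $1^t$ with $t=5,7,8$, take points $\ZZ_{6t}$, rows $\ZZ_{2t}$ and columns
$\ZZ_{3t}$, grouped by residue modulo $t$. A triple $A$ with subscript $r$ places $A+j$ in
cell $(r+j,j)$. Here $j$ runs over the even elements of $\ZZ_{6t}$ for $t=5,7$, and over
all elements for $t=8$.

For type $1^6$, use the setting for $t=5$ with a sixth group. It has points $a_i,b_i$ and
columns $c_i$ $(i\in\ZZ_3)$, on whose indices $j$ acts by addition, and two fixed rows
$\alpha,\beta$. The last two triples start in column $c_0$ instead of column $0$.
\begin{itemize}\raggedright
\item[$1^5$:] $\{19,22,28\}_1$ $\{1,8,9\}_2$ $\{16,27,29\}_3$ $\{2,6,18\}_4$
$\{14,17,23\}_6$ $\{13,24,26\}_7$ $\{4,11,12\}_8$ $\{3,7,21\}_9$.
\item[$1^6$:] $\{4,23,b_0\}_1$ $\{1,3,19\}_2$ $\{7,29,b_1\}_3$ $\{11,28,a_0\}_4$
$\{2,9,a_2\}_6$ $\{8,14,16\}_7$ $\{22,26,b_2\}_8$ $\{12,13,a_1\}_9$
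$\{21,24,27\}_\alpha$ $\{6,17,18\}_\beta$; $\{12,21,28\}_0$ $\{13,17,26\}_5$.
\item[$1^7$:] $\{10,23,27\}_1$ $\{1,12,13\}_2$ $\{30,39,41\}_3$ $\{19,37,38\}_4$
$\{9,17,22\}_5$ $\{16,24,36\}_6$ $\{25,31,34\}_8$ $\{6,11,33\}_9$ $\{4,8,40\}_{10}$
$\{3,26,29\}_{11}$ $\{2,18,20\}_{12}$ $\{5,15,32\}_{13}$.
\item[$1^8$:] $\{2,3,5\}_1$ $\{4,14,31\}_2$ $\{9,22,45\}_3$ $\{15,34,43\}_4$
$\{20,35,42\}_5$ $\{13,17,47\}_6$ $\{1,6,12\}_7$.
\end{itemize}
By symmetry it suffices to check the differences, column $0$ and rows $0,1$, and for $1^6$
also $c_0$, $\alpha$ and $\beta$. The frames of types $1^6$ and $1^8$ are those of
\cite{CKLW}, the former relabeled.
\end{proof}

\section{Existence of Designs and Packings}

\subsection{Existence of $\D(m)$}

\begin{lemma}\label{D}
A special $\D(m)$ exists for every odd $m\ge7$.
\end{lemma}

\begin{proof}
Write $m=2t+1$ and use induction on $t$. By Proposition~\ref{frames}(i), it suffices to
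have a frame of total weight $t$ whose weights are all at least $3$.

Suppose a TD$(7,n)$ exists, and truncate two of its groups to sizes
$a,b\in\{0,3,4,\dots,n\}$. By Lemma~\ref{fbase} and Proposition~\ref{frames}(ii), there is
such a frame for $t=5n+a+b$, and hence whenever $5n+3\le t\le7n$. The values
$n=7,9,11,13,17$ cover $38\le t\le119$. From $17$ on, use the integers coprime to $30$.
Consecutive ones differ by at most $6$, and $5(n+6)+3\le7n$, so every $t\ge38$ is covered.

The orders $m\le75$ are obtained as follows.
\begin{center}\small
\begin{tabular}{ll}
\hline
Construction & $m$\\\hline
Corollary~\ref{pp} & $7,13,19,25,31,37,43,49,61,67,73$\\
Lemma~\ref{dbase} & $9,11,15,17,23,29,35,47,53,55$\\
Proposition~\ref{triple} & $21,27,33,39,45,63,69,75$\\
Proposition~\ref{frames}(ii), types $4^5$, $5^5$, $5^53^1$, $5^54^1$, $7^5$
 & $41,51,57,59,71$\\
Proposition~\ref{frames}(iii), type $4^8$ & $65$\\\hline
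\end{tabular}
\end{center}
This completes the induction.
\end{proof}

\subsection{Existence of $\PP(q)$}

\begin{lemma}\label{P}
A $\PP(q)$ exists for every $q\ge4$.
\end{lemma}

\begin{proof}
Proposition~\ref{small} and Lemma~\ref{pbase} cover $q\le14$ and $q=16$. Every other $q$ is
$3u+3$, $3u+5$ or $3u+7$ with $u\ge4$, so Proposition~\ref{key} applies by induction.
\end{proof}

Lemmas~\ref{D} and~\ref{P}, together with Section 3 and the quoted value of $A_5(7,6)$,
prove Theorem~\ref{main}.

\section{Conclusion}

Allowing the hole to grow with the order reduces the codes of length $2q-3$ to one formula
and a few small arrays, and removes the exceptions $q=12,13$. The codes of length
$(3q-1)/2$ still need frames and sporadic starters, but these now fit within the paper.
A proof by hand that $A_5(7,6)=14$ remains to be found; the arguments here give only
$11\le A_5(7,6)\le15$.

\end{document}
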